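\documentclass[11pt,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact Spacetimes and Gravitational Lensing \\ for Cosmic String Networks with Many Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conical geometry of one cosmic string junction is known exactly, but the geometries of many junctions need not fit together. We construct exact solutions of Einstein's equations for arbitrary finite force-balanced networks of light straight strings, planar or not, and give their lensing rules to all orders in the tension. If a network has $b$ breathing modes, it is enough to adjust $b$ of its tensions slightly; in particular, trees need no adjustment. This number cannot be lowered in general, because force balance does not guarantee a static solution. A $(p,q)$ web with a triangular cell has none for any $G>0$, and every other plane cell is forced to buckle. We find the buckled $(p,q)$ honeycomb in closed form.
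\end{abstract}

\maketitle

\section{Introduction}

A straight cosmic string removes a wedge from flat space, and a source behind it is seen twice without distortion \cite{cone}. The strings produced after brane inflation can also bind into $(p,q)$ states, so their networks contain $Y$-shaped junctions \cite{super}. Shlaer and Wyman \cite{SW} showed that a junction gives three images. They stated rules for the lensing by junctions and overlapping strings, and sketched a many-celled network that acts as a ``fly's eye.'' Their rules add angular separation vectors and hold to first order in $G\mu$.

Brandenberger, Firouzjahi and Karouby \cite{BFK} then found the linearized metric of one junction with any number of legs. Suyama \cite{Suyama} showed that a static solution is flat away from the strings to all orders, without solving for the metric. Exact solutions with strings radiating from one center are known \cite{radial}; for these, Frolov, Fursaev and Page wrote the equilibrium condition as a constraint on a product of holonomies. The same constraint governs the junctions in the piecewise flat gravity of 't~Hooft and van de Meent \cite{tHooft}, who study the configurations produced in collisions. Mathematicians have studied the rigidity and deformation of cone manifolds that are already given \cite{conemfd}.

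These results leave open whether a general force-balanced network has an exact spacetime at all. It is natural to expect that it does, but each junction is a rigid piece of geometry, and the pieces must close up around every cycle of the network.

In this note we settle the question for sufficiently light strings. After a review in \S\ref{review}, we show in \S\ref{exist} that every finite balanced network has an exact spacetime, provided that we may adjust one tension for each of its breathing modes. In \S\ref{lens} we derive the exact lensing rules. In \S\ref{cells} we show that the adjustment is sometimes unavoidable, and that $(p,q)$ webs supply the simplest examples. Appendix \ref{glue} contains a gluing argument, and Appendix \ref{fly} gives two exact fly's eyes in closed form.

\section{Review of static strings and single junctions}
\label{review}

By an {\em exact solution} we mean a spacetime
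\be
ds^2=-dt^2+h_{ij}dx^idx^j
\label{metric}
\ee
in which $h$ is flat except on a graph of straight strings. Around a string $e$ of constant tension $\mu_e$, the metric $h$ is a cone of deficit angle $\Delta_e=8\pi G\mu_e<2\pi$. Near a junction it is a cone over a sphere with conical points. This is the static class considered in Ref.~\cite{Suyama}, with no masses at the junctions. Multiplying $h$ by a scale factor $a(t)^2$ puts the same network at rest in a spatially flat Friedmann universe and leaves the light paths unchanged.

A path that starts at the observer $O$ and avoids the strings can be {\em unrolled} into Euclidean space. The unrolled end point does not change when the path is deformed without crossing a string. A light ray unrolls to a straight segment, and a closed loop defines a Euclidean motion, its holonomy. A loop running clockwise about an oriented string has holonomy $R[x,y;\Delta_e]$. This denotes the right-handed rotation by $\Delta_e$ about the line from $x$ to $y$, where $x$ and $y$ are unrolled points of the string.

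Now consider a $Y$-junction, and put $a_i=4\pi G\mu_i$. A sphere of curvature one with three cone angles below $2\pi$ is the double of a spherical triangle \cite{LT}. The junction therefore consists of two copies of a trihedral corner, with dihedral angles $\pi-a_i$, glued along their faces. Let $\pi-\alpha$ be the angle between strings 1 and 2, so that $\alpha$ is the angle through which one turns in passing from one to the other. By polar duality, $\alpha$ is the angle opposite $a_3$ in the {\em spherical} triangle with sides $a_1,a_2,a_3$:
\be
\tan^2\frac{\alpha}{2}=\frac{\sin(s-a_1)\sin(s-a_2)}{\sin s\,\sin(s-a_3)},
\qquad s=\frac{a_1+a_2+a_3}{2}<\pi .
\label{half}
\ee
As $G\to0$ this becomes the angle $\alpha^0$ of the plane triangle of forces, with sides $\mu_i$. If that triangle has area $A$, Legendre's theorem on small spherical triangles gives
\be
\alpha=\alpha^0+\tfrac13(4\pi G)^2A+O(G^4).
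\label{legendre}
\ee

We shall also need the classical fact that
\be
\alpha>\alpha^0\qquad\mbox{for every } G>0 .
\label{strict}
\ee
To see this, let $f(x)=\sin x/x$ and $x_i=s-a_i>0$, so that $x_1+x_2+x_3=s$. The ratio of Eq.~(\ref{half}) to its plane counterpart is $f(x_1)f(x_2)/[f(s)f(x_3)]$. On $[0,\pi)$ the function $\log f$ is concave and decreasing, and it vanishes at zero. Hence $f(x_1)f(x_2)\ge f(x_1+x_2)>f(s)f(x_3)$.

\section{Exact spacetimes for networks}
\label{exist}

Let $\Gamma$ be a network of finitely many straight strings in flat space. Each string is a segment, a half-line (a {\em leg}), or a whole line, whose two ends we also count as legs. The strings meet only at their ends, in junctions of three or more. At each junction $v$ they are balanced:
\be
\sum_{e\ni v}\mu_e\,{\bf u}_{e,v}=0 ,
\label{balance}
\ee
where ${\bf u}_{e,v}$ is the unit vector along $e$ pointing away from $v$. The network may be non-planar, knotted or disconnected.

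A {\em breathing mode} is an infinitesimal displacement of the junctions that keeps every segment parallel to itself and every leg on its own line. Such modes are familiar from $(p,q)$ webs \cite{webs}. Let $b$ be the number of independent ones.

\medskip\noindent{\bf Result 1.} {\em Fix a balanced network and any bounded region. For all sufficiently small $G$ there is an exact solution in that region whose strings form the same network, displaced by $O(G)$. Its tensions are exactly the given $\mu_e$, except on at most $b$ strings, where they are $\mu_e[1+O(G)]$. Its holonomies and tensions are analytic in $G$. If no two legs point in the same direction, the solution extends over all of space and is complete.}
\medskip

To prove this, we take as unknowns the positions at which an observer would see the junctions. We then write the holonomies in a form that satisfies automatically every condition except those at the junctions.

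\subsection{The holonomies}

For almost every $O$, the picture of $\Gamma$ on the sky is {\em regular}. This means that no string is seen end on, and that apart from the junctions, strings overlap only at finitely many transverse crossings of two strings. Fix such an $O$. Cut each string at the points where it passes behind another, and call the pieces {\em arcs}.

Loops in the complement of $\Gamma$ are described by the Wirtinger presentation \cite{CF}, which has one generator $g_a$ for each arc $a$. When an arc $a$ passes behind an arc $d$ and emerges as $a'$, there is a relation
\be
g_{a'}=g_d^{\pm1}\,g_a\,g_d^{\mp1}.
\label{cross}
\ee
At each junction there is a relation
\be
P_v\equiv\prod_{a\ni v}g_a^{\pm1}=1 .
\label{vertex}
\ee
The product is taken in the cyclic order seen from $O$, and the signs orient all the arcs away from $v$. There are no other relations: the region not shadowed by the strings is star-shaped, and Eqs.~(\ref{cross}) and (\ref{vertex}) come from the lines along which the shadows meet.

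On each leg, fix an {\em anchor} point beyond its last crossing. Give each junction a variable position $x_v$ near its position in $\Gamma$. Every string $e$ now runs between two points $x_p$ and $x_q$, each of which is a junction or an anchor. Let its arcs be $a_0,\dots,a_m$. Let $w_0=1$, and let $w_j$ be the product of the first $j$ conjugating factors in Eq.~(\ref{cross}), ordered so that the crossing relations read $g_{a_j}=w_jg_{a_0}w_j^{-1}$. With $\epsilon=8\pi G$, we require
\be
g_{a_j}=R\big[\,w_jx_p,\;w_jw_m^{-1}x_q;\;\epsilon\mu_e\,\big].
\label{fixed}
\ee

The $w_j$ are words in the $g$'s, so this is a system of analytic equations for all the $g_a$. At $\epsilon=0$ the right side is the identity, whatever the $g$'s may be. By the implicit function theorem there is a unique solution $g_a(x,\mu,\epsilon)$ near the identity, and it is analytic. It has three useful properties.

\begin{enumerate}
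\item It obeys Eq.~(\ref{cross}), because $wR[x,y;\Delta]w^{-1}=R[wx,wy;\Delta]$.
\item The first arc's rotation $g_{a_0}$ fixes $x_p$, and the last arc's rotation $g_{a_m}$ fixes $x_q$.
\item The axis of $g_{a_j}$ lies within $O(\epsilon)$ of the line through $x_p$ and $x_q$.
\end{enumerate}

\subsection{The junction conditions}

It remains to solve Eq.~(\ref{vertex}). By the second property, $P_v$ is a rotation about the point $x_v$, so $P_v=1$ amounts to only three equations. Let $\epsilon{\bf F}_v$ be the rotation vector of $P_v$. It vanishes at $\epsilon=0$, so ${\bf F}_v$ is analytic there. By the third property,
\be
{\bf F}_v=-\frac{\partial E}{\partial x_v}+O(\epsilon),\qquad
E=\sum_e\mu_e\ell_e,\qquad \ell_e=|x_p-x_q| .
\label{F}
\ee
At $\epsilon=0$ the equations ${\bf F}_v=0$ are just Eq.~(\ref{balance}), which $\Gamma$ satisfies.

For displacements $\xi_v$ of the junctions, with $\xi=0$ at the anchors, the Hessian of $E$ is
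\be
E''(\xi,\xi)=\sum_e\frac{\mu_e}{\ell_e}\,\big|(\xi_p-\xi_q)_{\perp}\big|^2 ,
\ee
where $\perp$ denotes the part perpendicular to $e$. Its kernel $K$ is precisely the space of breathing modes.

A nonzero mode must change some length $\ell_e$. Otherwise $\xi$ would be constant on each connected component. But every component has an anchor, since an extreme junction of a bounded component could not be balanced, and so $\xi$ would vanish. We can therefore choose $b$ strings whose length changes $\delta\ell_e$ are coordinates on $K$.

We now solve ${\bf F}=0$ for the tensions of these $b$ strings together with a displacement $\xi\in K^\perp$. There are as many unknowns as equations. At $\epsilon=0$ the Jacobian is the map
\be
(\xi,\delta\mu)\;\longmapsto\;-E''\xi-\sum_{e\ \rm chosen}\delta\mu_e\nabla\ell_e .
\ee
Suppose that the right side vanishes. Its scalar product with a breathing mode gives $\sum\delta\mu_e\,\delta\ell_e=0$. This holds for every mode, so $\delta\mu=0$. Then $\xi$ lies in both $K$ and $K^\perp$, so $\xi=0$. The Jacobian is thus invertible, and the implicit function theorem gives an analytic solution for small $\epsilon$.

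We have found rotations through the correct angles that obey all the relations and whose axes meet at the junctions. Appendix \ref{glue} turns any such set of rotations into a space. This proves Result 1.

\subsection{Trees}

A network without cycles has $b=0$. Indeed, each component that has junctions has one with at most one finite segment. The legs at this junction cannot all lie on one line, since balance would then put the remaining string on that line too. A breathing mode must therefore leave this junction fixed. Its segment then acts as a leg for the rest of the tree, and we repeat the argument.

Any collection of trees and straight strings, at any distances and orientations, thus has an exact spacetime with precisely the given tensions, once $G$ is small enough.

\section{Lensing by networks}
\label{lens}

Let the field of view $W$ be a disc on the sky. We suppose that the source lies in a gap of the network. More precisely, it lies in a simply connected, string-free region $B$ that is isometric to a region of flat space, and $B$ contains the part between distances $D_1$ and $D_2$ of every unobstructed line of sight in $W$. We count the images in this range of distances.

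The directions in which a line of sight hits a string before reaching $B$ form the {\em apparent network}. It divides $W$ into {\em faces}.

\medskip\noindent{\bf Result 2.} {\em The images are given by the following rules. The first two hold in any exact solution.}
\begin{enumerate}
\item {\em Each face $c$ has one candidate image $S_c$. It is found by unrolling any path that follows a line of sight in $c$ into $B$ and continues inside $B$ to the source.}
\item {\em The candidate is seen if and only if the direction of $S_c$ lies in $c$ and $D_1\le|S_c-O|\le D_2$. It is then undistorted, and its light travel time is $|S_c-O|$. There are no other images, so there is at most one in each face.}
\item {\em In the solution of \S\ref{exist}, for small enough $G$, each arc $a$ appears exactly along the axis of $g_a$. It ends at a junction $x_v$ or where it passes behind the axis of the nearer arc. The faces correspond to those of the flat picture. If $a$ separates the faces $c$ and $c'$ there, then}
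\be
S_c=g_a^{\pm1}S_{c'},
\label{rule}
\ee
{\em with the sign that moves points behind the string toward the side of $c$.}
\end{enumerate}
In the third rule we assume that the rim of $W$ crosses the flat picture transversally, away from its junctions and crossings.
\medskip

The lines of sight in one face form a connected family that never touches a string, and $B$ is simply connected. All the paths in the first rule can therefore be deformed into one another, and they define the same unrolled copy of $B$.

A ray that reaches the source through $c$ is one of these paths. It unrolls to a straight segment, which must be $OS_c$. Conversely, suppose that $S_c$ meets the conditions of the second rule, and follow the line of sight toward it for a distance $|S_c-O|$. We arrive at the point of $B$ that unrolls to $S_c$, and this point is the source. The image is undistorted because unrolling is a local isometry.

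For the third rule, we use the flat coordinates of Appendix \ref{glue}. In these, a line of sight is a broken line that turns by $O(G)$ at each triangle of a fixed triangulation. No plane of a triangle contains $O$, so radial lines meet these planes at angles bounded away from zero. A nearly radial line therefore crosses each plane at most once, and its total turning remains $O(G)$.

Suppose that a line of sight ends at a point $z$ of a string. At a distance $r$ before $z$, it lies within $O(G)\,r$ of the straight segment $Oz$. Because the picture is regular, the corresponding point of $Oz$ is separated from the strings by at least a fixed multiple of $r$. This remains true when $z$ is near a junction, since the strings there point in different directions on the sky.

The only exception arises when $z$ is near a point at which its string passes behind another. In that case the ray passes the nearer string once, on one side or the other. In all cases, then, the ray can be deformed into a straight path to an arc $a$ that contains $z$ or ends next to it. It therefore unrolls to a segment ending on the axis of $g_a$.

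Conversely, a shortest path from $O$ to the middle of an arc is a line of sight, since shortest paths do not cross cones with positive deficit. Its end can be slid along the axis until it reaches a junction or the ray touches a nearer string. By the estimate above, the latter happens only at a crossing.

The apparent network is thus the flat picture, slightly displaced, with each crossing split into two T-shaped meetings. A ray well inside a face can be deformed into the straight ray in the same face of the flat picture. The paths for $c$ and $c'$ therefore differ by the loop around $a$, which is Eq.~(\ref{rule}).

\medskip
As in Ref.~\cite{SW}, one image determines all the others. Neighboring candidates at distance $d$ from the axis are separated by exactly $2d\sin(4\pi G\mu_e)$. To first order, Eq.~(\ref{rule}) reduces to the addition of an angular separation vector. Equation (\ref{vertex}) then becomes the closure of the image triangle, and Eq.~(\ref{cross}) becomes the parallelogram rule for overlapping strings.

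\section{Closed cells}
\label{cells}

By a {\em cell} we mean a closed polygon of strings, with $Y$-junctions at its corners, that bounds an embedded polyhedral disc whose interior meets no string. In a balanced plane network of $Y$-junctions, every bounded face is a convex cell. The tensions at its corners therefore satisfy
\be
\sum_v\alpha^0_v=2\pi .
\label{flatcell}
\ee
The same is true of a triangular cell in any balanced network.

\medskip\noindent{\bf Result 3.} {\em Suppose that the tensions at the corners of a cell satisfy Eq.~(\ref{flatcell}). In any exact solution with these tensions, for any $G>0$, the cell cannot unroll to a convex plane polygon. If the cell is a triangle, there is no exact solution.}
\medskip

To prove this, unroll the cell along its disc. The disc is simply connected, so we obtain a closed polygon in Euclidean space.

Near a corner, the disc meets a small sphere about the junction in a simple path. This path joins two of the three conical points and avoids the third. Up to deformation there is only one such path, namely the side of the spherical triangle of \S\ref{review}. Winding about its end points does not affect the unrolled angle between them. The polygon therefore turns at that corner through the angle $\alpha_v$ of Eq.~(\ref{half}).

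By Eqs.~(\ref{legendre}), (\ref{strict}) and (\ref{flatcell}), the total turning exceeds $2\pi$ by
\be
\sum_v(\alpha_v-\alpha_v^0)=\frac{16\pi^2G^2}{3}\sum_vA_v+O(G^4),
\label{excess}
\ee
and the left side is strictly positive for every $G>0$. A convex plane polygon turns through exactly $2\pi$, and so does every triangle. This proves Result 3. We have assumed no symmetry and no conditions at infinity.

For a concrete example, take strings of tension $\mu_{p,q}=(p^2\mu_F^2+q^2\mu_D^2)^{1/2}$, each pointing along its vector $(p\mu_F,q\mu_D)$. Form a triangle from the charges
\be
(1,0),\quad(0,1),\quad(-1,-1),
\ee
and attach legs of charges $(1,-1)$, $(1,2)$ and $(-2,-1)$ at its corners. This web conserves charge and is balanced in flat space. Each force triangle has area $\mu_F\mu_D/2$, so the excess turning is $8\pi^2G^2\mu_F\mu_D+O(G^4)$. The web has no exact solution of the form (\ref{metric}), however light its strings may be.

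This web has one breathing mode, the size of its triangle. A network made of $b$ separated copies has $b$ modes, and at least one tension must be changed in each copy. The number $b$ in Result 1 is therefore the best possible in general.

A cell with more sides has another way to absorb the excess: it can leave the plane. Appendix \ref{fly} shows that the honeycomb does so without any change of its tensions.

\section{Conclusion}

We have constructed exact spacetimes for arbitrary finite balanced networks of light straight strings, and we have found their lensing rules to all orders. The first-order picture of Ref.~\cite{SW} is the limit of an exact one whenever the network has no breathing modes. When it has such modes, a small adjustment of the same number of tensions is enough. Superstring tensions are fixed by the charges and cannot be adjusted. For them, gravity forbids triangular cells and bends the other plane cells.

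At realistic tensions the corrections to the image positions are very small, so the main new information concerns which networks can be static. We have not estimated how small $G\mu$ must be for a given network. We have also assumed that gravity is the only long-range force, and we have not studied how a forbidden web evolves in time. The answer to that question would bear on the lifetime of the frozen networks that could act as fly's eyes.

\appendix
\section{From holonomies to a space}
\label{glue}

The following is an elementary version of the Ehresmann--Thurston argument \cite{Thurston}. Suppose that for small $G$ we have rotations $g_a$ that obey Eqs.~(\ref{cross}) and (\ref{vertex}). Suppose also that each has angle $\Delta_e$ and an axis within $O(G)$ of its string, and that the rotations at a junction fix a common point within $O(G)$ of it. Every fixed loop then has a holonomy of the form $1+O(G)$.

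Let $\Omega$ be a compact convex polyhedron with $O$ in its interior, whose boundary contains no junction and crosses the strings transversally. Triangulate it, independently of $G$, so that the strings run along edges. After subdividing and slightly moving the vertices that are not on strings, we may assume that no plane of a triangle contains $O$.

Join $O$ to each tetrahedron $T$ by a path that avoids the strings. For adjacent tetrahedra, let $h_{TT'}$ be the holonomy of the loop that goes out to $T$, crosses their common triangle, and returns from $T'$. The product of these motions around an interior edge is the identity if the edge is not on a string. Otherwise it is a rotation by $\Delta_e$.

Consider a vertex $p$ of $T$, and all closed chains of adjacent tetrahedra containing $p$ that start at $T$. The products of the $h$'s along these chains form a group. There are three cases.
\begin{enumerate}
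\item If $p$ is not on the network, the group is trivial.
\item If $p$ is an ordinary point of a string, the group is generated by one rotation.
\item If $p$ is a junction, the group is generated by the rotations at that junction, conjugated by the holonomy of a fixed loop.
\end{enumerate}
In each case the group fixes a point $p_T$ within $O(G)$ of $p$. Choose this point for one $T$, and define it for the other tetrahedra containing $p$ by $p_{T'}=h_{T'T}\,p_T$. The fixed point property makes this definition consistent.

Now replace each $T$ by the Euclidean tetrahedron with vertices $p_T$. For small $G$ it is nondegenerate, and $h_{TT'}$ carries a face of the new $T'$ isometrically onto a face of the new $T$. Glue the tetrahedra by these maps.

The dihedral angles around an interior edge add up to $2\pi+O(G)$, and the holonomy determines their sum modulo $2\pi$. The sum is therefore $2\pi-\Delta_e$ on a string and $2\pi$ elsewhere. Around an interior vertex that is not on the network, the sphere of directions has no conical points, so it is round and the space is smooth there. Consecutive edges of one string lie on the axis of the same rotation, so the string is straight.

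This is the required solution. Affine maps from the old tetrahedra to the new ones give coordinates in which $h$ is constant on each tetrahedron and differs from the Euclidean metric by $O(G)$.

Finally, suppose that no two legs point in the same direction. Add the sphere of directions at infinity, and triangulate all of space with finitely many simplices. Each is the convex hull of its finite vertices, extended along the directions of its vertices at infinity. At most one leg ends at a given vertex at infinity. The group at that vertex is therefore trivial or generated by one rotation, and it fixes a nearby unit vector. We use that vector as the new vertex, and the construction proceeds as before. The metric is now uniformly close to the Euclidean one on all of space, so it is complete.

\section{Exact fly's eyes}
\label{fly}

\subsection{Plane networks}

If all the tensions may be adjusted, any balanced plane network has a solution in closed form. Following Maxwell \cite{Maxwell}, define a continuous piecewise linear function $\psi(x,y)$ whose gradient jumps by $\mu_e$ times the unit normal across each string. Equation (\ref{balance}) makes this consistent around every junction, and positive tensions make $\psi$ convex.

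Take two copies of the convex polyhedron
\be
z\ge4\pi G\,\psi(x,y)
\ee
and glue them along their boundaries. The result is a complete exact solution for any $G$. The deficit along an edge is twice the angle between the normals of its two faces, which corresponds to a tension $\mu_e[1+O(G^2)]$.

Put the observer in one copy and the source at the point $S$ of the other. Light rays become billiard paths in the polyhedron. Suppose that no face is tilted by more than $\chi<\pi/6$, and consider a line of sight that makes an angle less than $\pi/2-3\chi$ with the downward vertical. After one bounce it makes an angle less than $\pi/2-\chi$ with the upward vertical, so it never meets the boundary again.

In this field of view, $S_c$ is the mirror image of $S$ in the plane of the face $c$. It is seen precisely when the segment $OS_c$ passes through that face, and
\be
|S_c-O|^2=|S-O|^2+4\,d_c(O)\,d_c(S),
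\ee
where $d_c$ is the distance to the plane.

Suppose in particular that the faces are tangent to an ellipsoid of revolution with foci $O$ and $S$, at points within this field of view. Then every face shows an image, and all the images arrive at the same time. The bound of one image per face in Result 2 is thus attained for any number of faces.

\subsection{The honeycomb}

Consider a periodic plane honeycomb with three kinds of string, of tensions $\mu_n$ and lengths $\ell_n$, $n=1,2,3$. An example is the lattice of $(1,0)$, $(0,1)$ and $(1,1)$ strings \cite{webs}. By Result 3, it cannot remain plane if its tensions are fixed.

\medskip\noindent{\bf Result 4.} {\em For small enough $G$, any bounded part of the honeycomb has an exact solution with the same tensions and lengths. Successive sides of each hexagon are twisted by the angles $\tau_1,\tau_2,0,\tau_1,\tau_2,0$ given in Eqs.~(\ref{twist}) and (\ref{boat}) below.}
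\medskip

Seen from above, the honeycomb has no crossings. It is therefore enough to build a framework in Euclidean space in which every junction is the trihedral corner of \S\ref{review}, opening upward. The rotations about its edges then obey Eq.~(\ref{vertex}), and Appendix \ref{glue} applies.

The corners at the two ends of a string have the same dihedral angle along it. We join them with length $\ell_n$ and a relative twist $\tau_n$, which is then the same for the hexagons on either side. The hexagons generate all cycles, so the framework is consistent if each of them closes.

Let $\alpha_n$ be the exact turning angle from side $n$ to side $n+1$, with indices taken modulo 3. These are the three angles of one spherical triangle. Hence $\sum\alpha_n=\pi+\delta$, where $\delta>0$ is the area of that triangle and is of order $G^2$.

We use Study's representation of Euclidean motions by dual quaternions \cite{Study}. A screw motion along a side has the dual angle $\hat\tau_n=\tau_n+\eta\ell_n$, where $\eta^2=0$. Going halfway around a hexagon gives the motion
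\be
H=\prod_{n=1}^3e^{{\sf i}\hat\tau_n/2}\,e^{{\sf k}\alpha_n/2}.
\ee
If the scalar part of $H$ vanishes, then $H^2=-1$, which represents the identity motion, and every hexagon closes. The hexagons are then line-symmetric, as in Bricard's linkage \cite{Study}.

Move the factors $e^{{\sf k}\alpha_n/2}$ to the right. This gives
\be
H=\prod_{n=1}^3\Big(\cos\frac{\hat\tau_n}{2}+{\sf u}_n\sin\frac{\hat\tau_n}{2}\Big)\;e^{{\sf k}(\pi+\delta)/2},
\ee
where the unit vectors ${\sf u}_n$ lie in the $({\sf i},{\sf j})$ plane at angles $0$, $\alpha_1$ and $\alpha_1+\alpha_2$. Only terms with an even number of ${\sf u}$'s have a scalar part. Moreover,
\[
{\sf u}_1{\sf u}_2=-e^{-{\sf k}\alpha_1},\qquad
{\sf u}_2{\sf u}_3=-e^{-{\sf k}\alpha_2},\qquad
{\sf u}_1{\sf u}_3=-e^{-{\sf k}(\alpha_1+\alpha_2)} .
\]
The scalar part of $H$ therefore vanishes when
\be
\sigma+\sum_{n=1}^3\beta_n\tan\frac{\hat\tau_n}{2}\tan\frac{\hat\tau_{n+1}}{2}=0,
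\qquad\sigma=\sin\frac\delta2,\qquad\beta_n=\sin\Big(\alpha_n-\frac\delta2\Big).
\label{closure}
\ee

Now set
\be
\tau_1=2\arctan r,\qquad\tau_2=-2\arctan r',\qquad\tau_3=0 .
\label{twist}
\ee
The real part of Eq.~(\ref{closure}) is $\beta_1rr'=\sigma$. Its $\eta$ part is
\be
-\ell_1\beta_1(1+r^2)r'+\ell_2\beta_1(1+r'^2)r+\ell_3(\beta_3r-\beta_2r')=0 ,
\ee
which becomes linear on using the real part. The solution is
\be
rr'=\frac{\sigma}{\beta_1},\qquad
\frac{r}{r'}=\frac{\beta_1\ell_1+\beta_2\ell_3-\sigma\ell_2}{\beta_1\ell_2+\beta_3\ell_3-\sigma\ell_1}.
\label{boat}
\ee
Both right sides are positive for small $G$, and $r$ and $r'$ are of order $G$. Any bounded part of the framework thus lies within $O(G)$ of the plane honeycomb, as Appendix \ref{glue} requires. This proves Result 4.

For equal tensions and lengths, $\tau_1=-\tau_2=4\pi G\mu+O(G^3)$. Each cell of the fly's eye then has the pattern of twists of the boat form of cyclohexane.

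\end{document}
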